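\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\theoremstyle{definition}
\newtheorem{emptythm}{}[section]

\newcommand{\too}{\longrightarrow}
\newcommand{\BM}{\underline{\mathrm{h}}}
\newcommand{\Sm}{\mathbf{Sm}_{k}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Laz}{\mathbb{L}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Rost nilpotence and external powers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Gille and Vishik that projective homogeneous
varieties satisfy Rost nilpotence in all generically constant coherent theories and in all
free theories. The proof uses no motivic decomposition. It shows that a class on such a
variety which vanishes over a field extension has a vanishing external power.
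\end{abstract}

\maketitle

\section{Introduction}
\label{IntroSect}\bigbreak

\noindent
Let~$X$ be a projective homogeneous variety for a semisimple group~$G$ over a field~$k$ of
characteristic zero. The Rost nilpotence principle says that a correspondence on~$X$ which
becomes zero over an extension of~$k$ is nilpotent. For Chow groups it is due to
Rost~\cite{Ro98} if~$X$ is a quadric, and to Chernousov, Gille and Merkurjev~\cite{ChGiMe05}
in general, see also Brosnan~\cite{Bro05}. Gille and Vishik~\cite[Cor.\ 4.4 and 4.5]{GiVi18}
proved it for all generically constant coherent theories, and for all free theories such as
algebraic cobordism and the Morava $K$-theories.

\smallbreak

Their proof has four ingredients: the decomposition of the Chow motive of an isotropic
homogeneous variety~\cite{ChGiMe05,Bro05}, the lifting of such decompositions to
cobordism~\cite{ViYa07}, a version of the Rost lemma obtained by resolving singular supports,
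and, for free theories, the coherence of cobordism, which they verify on generators and
relations. The purpose of this note is to give a proof which needs none of the four. Its only
input from the theory of algebraic groups is the classical relative Bruhat decomposition, and its
induction takes place in a single cohomology theory on smooth $k$-schemes.

\smallbreak

The starting point is a familiar remark. If the diagonal of~$X$ is a sum
$\sum a_{i}\times b_{i}$, then every class~$\alpha$ equals $\sum\deg(\alpha\cdot a_{i})\, b_{i}$,
and so numerically trivial classes vanish. The diagonal has this form if~$X$ is paved by affine
spaces. In general the Bruhat cells over~$k$ do not cover~$X$, but over the residue field of any
point outside them the rank of~$G$ goes up. By induction on the rank, the contribution of such a
point is killed by an external power of~$\alpha$. The remark then yields $\alpha^{\times N}=0$
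in place of $\alpha=0$ (Theorem~\ref{MainThm}). For the homogeneous variety $X\times X$ this
implies the theorem of Gille and Vishik (Corollaries~\ref{CohCor} and~\ref{FreeCor}).

\smallbreak

Several ideas are borrowed. Descending induction over fields which make the group more isotropic,
combined with shrinking supports by localization, is the method of
\cite{Ro98,ChGiMe05,Bro05,GiVi18}. The remark on the diagonal is in Ellingsrud and
Str\o mme~\cite{ElSt93}. We treat cells as in the K\"unneth formula of~\cite[Ex.\ 1.10.2]{INT},
and spread out from generic points as Bloch and Srinivas~\cite{BlSr83} do. The passage from
external powers to composition powers was used by Voevodsky~\cite{Voe95}. That one is led to
numerical equivalence by discarding anisotropic varieties is a theme of Vishik's isotropic
motives~\cite{Vi22}.

\bigbreak

\goodbreak
\section{Oriented, coherent and free theories}
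\label{TheorySect}\bigbreak

\begin{emptythm}
\label{NotationSubSect}
{\bf Notations and conventions.}
All fields have characteristic zero. We write $\Sm$ for the category of smooth quasi-projective
$k$-schemes, and~$\times$ for~$\times_{k}$. Locally closed subsets carry the reduced structure.
Semisimple groups are connected, and $\rk G$ is the dimension of a maximal {\it split} torus
of~$G$. A {\it projective homogeneous variety} for~$G$ is a smooth projective $G$-variety which
over an algebraic closure becomes the quotient of~$G$ by a parabolic subgroup.
\end{emptythm}

\begin{emptythm}
\label{OrientedSubSect}
{\bf Oriented theories.}
Let~$\BM$ be an oriented cohomology theory on~$\Sm$ in the sense of~\cite[Def.\ 1.1.2]{AC}.
The grading plays no role, and $\BM(Y)$ denotes the whole commutative ring, with unit~$1_{Y}$.
The external product $a\times b$ is the product of the pull-backs of~$a$ and~$b$ along the two
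projections, and $a^{\times n}$ is the $n$-th external power. We use the following axioms: pull-backs
and projective push-forwards are functorial and satisfy the projection formula, push-forwards
commute with smooth base change, and $\BM(Y)\too\BM(Y\times\A^{d})$ is bijective.
A {\it morphism} of theories is a natural ring homomorphism commuting with push-forwards.

\smallbreak

The theory has the {\it localization property} if
\begin{equation}
\tag{LOC}
\BM(Z)\,\xrightarrow{\; j_{\ast}\;}\,\BM(Y)\,\too\,\BM(Y\setminus Z)\,\too\, 0
\end{equation}
is exact for every closed embedding $j:Z\hookrightarrow Y$. We require this only when~$Z$ and~$Y$
are both in~$\Sm$. The theory is {\it generically constant} \cite[Def.\ 4.4.1]{AC} if
$$
\BM(k)\,\too\,\colim_{S'\subseteq S}\,\BM(S')\, ,\quad c\,\longmapsto\, c\cdot 1\, ,
$$
is bijective for every integral $S\in\Sm$, where~$S'$ runs through the dense open subschemes.
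\end{emptythm}

\begin{emptythm}
\label{CohSubSect}
{\bf Coherent theories.}
A coherent theory over~$k$, see~\cite[2.4--2.6]{GiVi18}, consists of oriented theories~$\BM_{L}$
with localization property, one for each finitely generated extension $L\supseteq k$, and of
maps~$\theta$ which restrict classes to generic fibers. We need only the following part of the
definition. If $W,Y\in\Sm$ and~$W$ is integral with function field~$L$, then~$\theta$ induces
an isomorphism
\begin{equation}
\label{CohEq}
\colim_{W'\subseteq W}\,\BM_{k}(W'\times Y)\,\xrightarrow{\;\simeq\;}\,\BM_{L}(Y_{L})\, .
\end{equation}
The base change~$\alpha_{L}$ of $\alpha\in\BM_{k}(Y)$ is by definition the image of
$1_{W}\times\alpha$. If the coherent theory is generically constant, so that all base change
maps $\BM_{k}(k)\too\BM_{L}(L)$ are bijective, then~(\ref{CohEq}) for $Y=\Spec k$ says
that~$\BM_{k}$ is generically constant in the sense of~\ref{OrientedSubSect}.
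\end{emptythm}

\begin{emptythm}
\label{FreeSubSect}
{\bf Free theories.}
We use these basic results of Levine and Morel on algebraic cobordism~$\Omega$. It is the universal
oriented theory on~$\Sm$, and $\Omega(k)$ is the Lazard ring~$\Laz$
\cite[Thms.\ 1.2.6 and 1.2.7]{AC}. The group $\Omega(Y)$ is generated by the classes $[V\to Y]$ of
projective morphisms with smooth source \cite[Lem.\ 2.5.11]{AC}. The theory~$\Omega$ has the
localization property \cite[Thm.\ 3.2.7]{AC} and is generically constant \cite[Cor.\ 4.4.3]{AC}.

\smallbreak

A {\it free theory} is one of the form $\BM=R\otimes_{\Laz}\Omega$ for a commutative
$\Laz$-algebra~$R$. Tensor products preserve cokernels and colimits. Hence over every field a free
theory has the localization property and is generically constant with coefficient ring~$R$.

\smallbreak

For any extension $L\supseteq k$ the functor $Y\mapsto\Omega(Y_{L})$ is an oriented theory on~$\Sm$.
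By universality it receives a morphism from~$\Omega$. This morphism preserves units and push-forwards,
so it is the usual base change $[V\to Y]\mapsto[V_{L}\to Y_{L}]$. It preserves the formal group law,
so it is $\Laz$-linear. Tensoring with~$R$ we see that base change $\BM(Y)\too\BM(Y_{L})$ is a
morphism of oriented theories on~$\Sm$ which is the identity on~$R$.
\end{emptythm}

\goodbreak
\section{$\BM$-correspondences and Bruhat cells}
\label{CorrSect}\bigbreak

\begin{emptythm}
\label{RNSubSect}
{\bf The Rost nilpotence principle.}
Let $X\in\Sm$ be projective. An {\it $\BM$-correspondence} on~$X$ is an element of $\BM(X\times X)$,
and composition is given by $\beta\circ\alpha=p_{02\,\ast}(p_{01}^{\ast}\alpha\cdot p_{12}^{\ast}\beta)$,
where the~$p_{ij}$ are the projections. By base change, the projection formula and induction on~$N$
we have
$$
\alpha^{\circ N}\, =\, p_{0N\,\ast}\big(p_{01}^{\ast}\alpha\cdot p_{12}^{\ast}\alpha\cdots
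p_{N-1,N}^{\ast}\alpha\big)\, .
$$
The product in brackets is the pull-back of~$\alpha^{\times N}$ along
$(p_{01},\ldots ,p_{N-1,N}):X^{N+1}\too (X\times X)^{N}$. Therefore
\begin{equation}
\label{SmashEq}
\alpha^{\times N}=0\quad\Longrightarrow\quad\alpha^{\circ N}=0\, .
\end{equation}

\smallbreak

The {\it Rost nilpotence principle} holds for~$X$ in a coherent or free theory if every correspondence
of degree~$0$ on~$X$, that is every $\alpha\in\BM^{\dim X}(X\times X)$, with $\alpha_{L}=0$ for some
extension~$L$ is nilpotent under composition. We will not need the restriction on the degree.
For recent results on other varieties in the case of Chow groups see~\cite{Ku26} and its references.
\end{emptythm}

\begin{emptythm}
\label{NumDef}
{\bf Definition.}
Let $X\in\Sm$ be projective and $\alpha\in\BM(X)$. For $S\in\Sm$ and $a\in\BM(S\times X)$ let
$\langle\alpha ,a\rangle\in\BM(S)$ be the push-forward of $(1_{S}\times\alpha)\cdot a$ to~$S$.
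We call~$\alpha$ {\it generically numerically trivial} if for all integral~$S$ and all~$a$ the class
$\langle\alpha ,a\rangle$ vanishes on some dense open subscheme of~$S$.
\end{emptythm}

\begin{emptythm}
\label{BruhatSubSect}
{\bf The relative Bruhat decomposition.}
Let~$G$ be a semisimple group over a field~$K$, and~$T$ a maximal split torus with normalizer~$N_{T}$.
A cocharacter~$\lambda$ of~$T$ defines a parabolic $K$-subgroup $P(\lambda)$, whose Lie algebra is the
sum of the weight spaces of~$\lambda$ of weight~$\geq 0$. Only finitely many subgroups arise in this way.
Choose~$\lambda_{0}$ orthogonal to no root of~$G$ with respect to~$T$. Then $P(\lambda_{0})$ is a minimal
parabolic $K$-subgroup. Let~$U$ be its unipotent radical. By Borel and Tits,
see~\cite[21.11, 21.12 and 21.15]{Bo91}:

\smallbreak

\begin{itemize}
\item[(B1)]
Every parabolic $K$-subgroup is $G(K)$-conjugate to some $P(\lambda)\supseteq P(\lambda_{0})$.

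\smallbreak

\item[(B2)]
$G(K)=U(K)\, N_{T}(K)\, U(K)$.
\end{itemize}

\smallbreak

\noindent
Recall also that the $U$-orbit of a rational point of a $U$-variety is $K$-isomorphic to an affine space.
Indeed, by Rosenlicht's theorem~\cite[Thm.\ 1]{Br21} a homogeneous variety under a split solvable group
is isomorphic to some $\A^{d}\times(\A^{1}\setminus 0)^{e}$, and here $e=0$ as all units on~$U$ are constant.
\end{emptythm}

\begin{emptythm}
\label{CellLem}
{\bf Lemma.}
{\it
Let $G$ and~$U$ be as above and~$X$ a projective homogeneous $K$-variety for~$G$. There is a finite,
possibly empty, set of $U$-orbits of $K$-rational points, called the cells of~$X$, such that
$\rk G_{K(y)}>\rk G$ for every scheme point $y\in X$ which lies in no cell.
}

\begin{proof}
The stabilizers of the geometric points of~$X$ are conjugate parabolic subgroups, and these are
connected and self-normalizing. So each of them fixes exactly one geometric point. In particular only
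finitely many points of~$X(K)$ have a stabilizer of the form $P(\mu)$ with~$\mu$ a cocharacter of~$T$.
We take their $U$-orbits as the cells.

\smallbreak

Let $y\in X$ and $L=K(y)$, and assume $\rk G_{L}=\rk G$. Then~$T_{L}$ is a maximal split torus of~$G_{L}$,
so (B1) and~(B2) hold over~$L$ with the same~$T$, $\lambda_{0}$ and~$U$. Hence the stabilizer of the
tautological point $x\in X(L)$ is $gP(\lambda)g^{-1}$, where $P(\lambda)\supseteq U$ and $g=unu'$ with
$u,u'\in U(L)$ and $n\in N_{T}(L)$. The stabilizer of $z=u^{-1}x$ is then $P(\mu)$ with $\mu=n\lambda n^{-1}$.
Since~$T$ is split, $\mu$ is defined over~$K$. So is therefore $P(\mu)$, and so is its unique fixed
point~$z$. As $x=uz$, the point~$y$ lies in the cell of~$z$.
\end{proof}
\end{emptythm}

\goodbreak
\section{Proof of the nilpotence theorem}
\label{ProofSect}\bigbreak

\begin{emptythm}
\label{DiagLem}
{\bf A lemma on the diagonal.}
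Let~$\BM$ be an oriented theory on~$\Sm$ with localization property. Fix integral $S,X\in\Sm$ with~$X$
projective, and a class $\alpha\in\BM(X)$. We call $Z\in\Sm$ {\it negligible} if
$1_{Z}\times\alpha^{\times m}=0$ for some $m\geq 1$.

\smallbreak

For $n\geq 0$ consider the projections
$$
S\times X\;\xleftarrow{\;\; p\;\;}\; (S\times X)\times X^{n+1}\;\xrightarrow{\;\; q\;\;}\; S\times X^{n+1}
$$
and the section $s:(t,x_{0},\ldots ,x_{n})\mapsto\big((t,x_{0}),x_{0},\ldots ,x_{n}\big)$ of~$q$. Put
$$
\delta_{n}\, :=\; s_{\ast}\big(1_{S\times X}\times\alpha^{\times n}\big)\, =\,
1_{S}\times[\Delta_{X}]\times\alpha^{\times n}\, .
$$
We call an open subscheme $V\subseteq S\times X$ {\it good} if for some~$n$ there are finitely many
$a_{i}\in\BM(S\times X)$ and $b_{i}\in\BM(S\times X^{n+1})$ such that
\begin{equation}
\label{GoodEq}
\delta_{n}\, =\,\sum_{i}p^{\ast}a_{i}\cdot q^{\ast}b_{i}\qquad\mbox{on}\quad V\times X^{n+1}\, .
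\end{equation}

\medbreak

\noindent
{\bf Lemma.}
{\it
Let $V\subseteq S\times X$ be good.

\begin{itemize}
\item[(i)]
Let $V'\supseteq V$ be open in $S\times X$ with $Z=V'\setminus V$ smooth. If~$Z$ is negligible, or
$S$-isomorphic to $S'\times\A^{d}$ for some open $S'\subseteq S$, then~$V'$ is good.

\smallbreak

\item[(ii)]
If~$V$ contains the generic fiber~$X_{k(S)}$ and~$\alpha$ is generically numerically trivial, then~$S$
has a negligible dense open subscheme.
\end{itemize}
}

\begin{proof}
(i) Let $j:Z\hookrightarrow V'$ be the embedding. By~(\ref{GoodEq}) and~(LOC) there is
$\gamma\in\BM(Z\times X^{n+1})$ with
\begin{equation}
\label{ErrorEq}
\delta_{n}\, =\,\sum_{i}p^{\ast}a_{i}\cdot q^{\ast}b_{i}\, +\, (j\times\id)_{\ast}\gamma
\qquad\mbox{on}\quad V'\times X^{n+1}\, .
\end{equation}

If $1_{Z}\times\alpha^{\times m}=0$ then $\gamma\times\alpha^{\times m}=0$, the latter class being a
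multiple of a pull-back of the former. The external product of~(\ref{ErrorEq}) with~$\alpha^{\times m}$
therefore reads $\delta_{n+m}=\sum p^{\ast}a_{i}\cdot q^{\ast}(b_{i}\times\alpha^{\times m})$, and~$V'$ is good.

\smallbreak

If $Z\simeq S'\times\A^{d}$ then~$\gamma$ is the pull-back of some $b\in\BM(S\times X^{n+1})$, by homotopy
invariance and the surjectivity in~(LOC). By the same surjectivity $j_{\ast}(1_{Z})\in\BM(V')$ extends to
some $a\in\BM(S\times X)$. The projection formula gives $(j\times\id)_{\ast}\gamma=p^{\ast}a\cdot q^{\ast}b$
on $V'\times X^{n+1}$, and again~$V'$ is good.

\medbreak

(ii) After shrinking~$S$ we can assume that $V=S\times X$ and that all $\langle\alpha ,a_{i}\rangle$ are zero.
Multiply~(\ref{GoodEq}) by $p^{\ast}(1_{S}\times\alpha)$ and apply~$q_{\ast}$. Since $q\circ s=\id$, the
projection formula and base change give
$$
1_{S}\times\alpha^{\times(n+1)}\, =\, q_{\ast}\big(p^{\ast}(1_{S}\times\alpha)\cdot\delta_{n}\big)\, =\,
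\sum_{i}\big(\langle\alpha ,a_{i}\rangle\times 1_{X^{n+1}}\big)\cdot b_{i}\, =\, 0\, .
$$
So~$S$ is negligible.
\end{proof}
\end{emptythm}

\begin{emptythm}
\label{MainThm}
{\bf Theorem.}
{\it
Let~$\BM$ be an oriented theory on~$\Sm$ with localization property, and~$X$ a projective homogeneous
variety for a semisimple group~$G$ over~$k$. If $\alpha\in\BM(X)$ is generically numerically trivial,
then $\alpha^{\times N}=0$ for some $N\geq 1$.
}

\begin{proof}
We show that every integral $S\in\Sm$ has a negligible dense open subscheme. The theorem is the case
$S=\Spec k$. Put $K=k(S)$. As ranks are bounded by $\dim G$, we can assume by descending induction that
the claim holds for all integral $Z\in\Sm$ with $\rk G_{k(Z)}>\rk G_{K}$.

\smallbreak

Regard the cells of~$X_{K}$ given by Lemma~\ref{CellLem} as subsets of $S\times X$. Among the good open
subschemes of $S\times X$ which contain every cell they meet, choose a maximal one~$V$. This is possible
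because the empty set is among them and $S\times X$ is noetherian. Let~$Y$ be the complement of~$V$. It also
contains every cell it meets. By Lemma~\ref{DiagLem}~(ii) it suffices to show that the generic fiber~$Y_{K}$
of $Y\too S$ is empty. Suppose it is not.

\medbreak

{\it Case 1: Some generic point~$y$ of~$Y_{K}$ lies in no cell.}
Then~$y$ is a generic point of~$Y$. It is not in the closure of a cell $C\subseteq Y$, for otherwise it would
be the generic point of~$C$. Hence~$y$ has a smooth integral open neighborhood~$Z$ in~$Y$ which meets no cell.
We have $k(Z)=K(y)$, and so $\rk G_{k(Z)}>\rk G_{K}$ by Lemma~\ref{CellLem}. By induction we can shrink~$Z$
so that it is negligible.

\medbreak

{\it Case 2: Every generic point of~$Y_{K}$ lies in a cell.}
Then~$Y_{K}$ is the union of the closures of the cells it contains. Let~$C$ be one of these cells of maximal
dimension~$d$. The boundary in~$X_{K}$ of any cell contained in~$Y_{K}$ is $U$-stable of dimension~$<d$, and so
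does not meet the orbit~$C$. Hence~$C$ is open in~$Y_{K}$. Choose an open $Z\subseteq Y$ with generic fiber~$C$.
The isomorphism $C\simeq\A^{d}_{K}$ extends over some dense open $S'\subseteq S$, and replacing~$Z$ by its part
over~$S'$ we get an $S$-isomorphism $Z\simeq S'\times\A^{d}$.

\medbreak

In both cases $V\cup Z$ is open, contains every cell it meets, and is good by Lemma~\ref{DiagLem}~(i).
This contradicts the maximality of~$V$.
\end{proof}
\end{emptythm}

\begin{emptythm}
\label{KernelCor}
{\bf Corollary.}
{\it
Let~$\BM$ be a generically constant oriented theory on~$\Sm$ with localization property. Let
$\varphi:\BM\too\BM'$ be a morphism of oriented theories such that $\varphi(c\cdot 1_{S})\not=0$ for all
$0\not=c\in\BM(k)$ and all integral $S\in\Sm$. Let~$X$ be a projective homogeneous variety for a semisimple
group~$G$ over~$k$. Then every $\alpha\in\BM(X)$ with $\varphi(\alpha)=0$ has a vanishing external power,
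and every $\BM$-correspondence on~$X$ in the kernel of~$\varphi$ is nilpotent.
}

\begin{proof}
Let~$S$ be integral and $a\in\BM(S\times X)$. After shrinking~$S$ we have $\langle\alpha ,a\rangle=c\cdot 1_{S}$
for some $c\in\BM(k)$. Then $\varphi(c\cdot 1_{S})=\langle\varphi(\alpha),\varphi(a)\rangle=0$, and so $c=0$.
Thus~$\alpha$ is generically numerically trivial, and Theorem~\ref{MainThm} gives the first assertion. For the
second, apply the first to the $(G\times G)$-variety $X\times X$ and use~(\ref{SmashEq}).
\end{proof}
\end{emptythm}

\begin{emptythm}
\label{CohCor}
{\bf Corollary} (Gille and Vishik \cite[Cor.\ 4.4]{GiVi18}){\bf .}
{\it
In a generically constant coherent theory over~$k$, the Rost nilpotence principle holds for all projective
homogeneous varieties of semisimple $k$-groups.
}

\begin{proof}
Let $\alpha\in\BM_{k}(X\times X)$ with $\alpha_{L}=0$. By~(\ref{CohEq}) there is an integral $W\in\Sm$ with
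$1_{W}\times\alpha=0$. Apply Corollary~\ref{KernelCor} to $\BM=\BM_{k}$, $\BM'(Y)=\BM_{k}(W\times Y)$ and
$\varphi(a)=1_{W}\times a$. The condition on~$\varphi$ holds by generic constancy, applied to a component
of $W\times S$.
\end{proof}

\noindent
Here~$L$ is finitely generated, as in the definition of a coherent theory. If one extends the theory to all
fields by colimits, a class which vanishes over~$L$ already vanishes over a finitely generated subextension, so
this case is covered as well.
\end{emptythm}

\begin{emptythm}
\label{FreeCor}
{\bf Corollary} (Gille and Vishik \cite[Cor.\ 4.5]{GiVi18}){\bf .}
{\it
In a free theory, the Rost nilpotence principle holds for all projective homogeneous varieties of semisimple
$k$-groups.
}

\begin{proof}
Let $L\supseteq k$ be any extension. By~\ref{FreeSubSect} base change $\varphi:\BM(Y)\too\BM(Y_{L})$ is a morphism
of theories which is the identity on the coefficient ring~$R$. For integral~$S$ the map $R\too\BM(S_{L})$ is
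injective by generic constancy over~$L$, applied to a component of~$S_{L}$. So Corollary~\ref{KernelCor} applies.
\end{proof}
\end{emptythm}

\begin{emptythm}
\label{BoundRem}
{\bf Remark.}
As in the earlier proofs, the exponent can be chosen independently of the class and of the theory.
Let $e=1+\dim X$, and suppose in the proof of Theorem~\ref{MainThm} that the exponent~$m$ works whenever the
rank exceeds $\rk G_{K}$. Build~$V$ from the empty set step by step. In Case~1 treat all generic points outside
the cells at once, using disjoint neighborhoods, and in Case~2 remove all cells of maximal dimension.

\smallbreak

A step of the first kind raises the integer~$n$ in~(\ref{GoodEq}) by~$m$. It lowers the maximal dimension of a
component of~$Y_{K}$ with generic point outside the cells, so at most~$e$ such steps occur in a row. A step of the
second kind leaves~$n$ unchanged and lowers $\dim Y_{K}$. Hence the exponent $e^{2}m+1$ works for~$S$. It follows
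that in Theorem~\ref{MainThm} one can take $N=1+e^{2}+\cdots +e^{2r}$, where $r=\rk G_{\bar{k}}-\rk G$.
\end{emptythm}

\bigbreak

\end{document}
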